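\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\ring}[1]{\mathbb{#1}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\lie}[1]{{\mathfrak #1}}
\def\op#1{\operatorname{#1}}
\def\ord{\op{ord}}
\def\len{\op{len}}
\def\Fl{\op{Fl}}
\def\Hom{\op{Hom}}
\def\Ext{\op{Ext}}

\title{Orbital Integrals are \#P-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{abstract}
This article proves that over any fixed field $\ring{Q}_p$ with $p$ odd,
the orbital integrals of the unit element on symplectic, orthogonal, and
unramified unitary groups are $\#P$-hard to compute as the rank varies.
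So are the stable orbital integrals. Thus the two sides of the fundamental
lemma are at least as hard to evaluate as the permanent.
\end{abstract}
\maketitle

\section{Introduction}

Hales has shown that averaged $p$-adic orbital integrals are traces of
Frobenius on virtual Chow motives, and that an algorithm produces the
motive \cite{H3}. This was a step toward his question of whether $p$-adic
integrals can be computed \cite{H2}. The averaging was later removed
\cite{CHL}, and for tame elements of $GL(n)$ there is now an explicit
formula \cite{KT}. For the other classical groups, the recognized obstacle
is geometric: elliptic and hyperelliptic curves occur in the answer
\cite{KL}, \cite{H1}. This rules out a polynomial in the order $q$ of the
residue field. It does not rule out a fast algorithm.

This article rules out a fast algorithm, unless $P=P^{\#P}$. Fix an odd
prime $p$. Theorem~\ref{thm:main} states that the number of perfect
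matchings of a bipartite graph can be recovered in polynomial time from
orbital integrals of the unit element over $\ring{Q}_p$. Any one of the
symplectic, orthogonal, and unitary families will do, and the integrals may
be taken to be ordinary or stable. The integrals that we use are
polynomials in $q$, so the difficulty has nothing to do with curves. We
know of no earlier lower bound for the complexity of these integrals.

The proof expresses the integrals through zeta functions of orders, and
then finds spin characters of symmetric groups among their coefficients.
The first step rests on the Jacquet--Rallis fundamental lemma \cite{Y1},
\cite{BP}. The passage from that lemma to endoscopy is due to Xiao
\cite{X}, and the link between stable integrals and zeta values appears in
Cai and Cui \cite{CC}. The second step needs the fact that scaling acts on
these zeta functions by a Macdonald eigenoperator. Formulas of this kind
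are predicted by \cite{ORS}, \cite{GN}, \cite{KTr}, and related ones are
proved in \cite{Me}, \cite{KT}, \cite{PB}. We make no claim to that idea,
but we give a proof of the version we need. The use of bin packing to show
that characters are hard is taken from Hepler \cite{He}; see also
\cite{IPP}.

\section{Ideals and flags}

Let $F$ be a $p$-adic field, with ring of integers $O$, uniformizer $\pi$,
and residue field $k$ of order $q$. Let $\calP_n$ be the set of monic
polynomials of degree $n$ over $O$, with its Haar probability measure.
Polynomials will be separable; this discards a set of measure zero. Put
$$
v(f,g)=\ord\op{Res}(f,g),\qquad f^\pi(x)=\pi^{\deg f}f(x/\pi).
$$
Length means length over $O$. If $J$ is an ideal of finite colength in
$O[x]$, we write $|J|$ for its colength and $M(J)$ for the kernel of $\pi$
on $O[x]/J$. This module is the torsion submodule of the $k[x]$-module
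$J/\pi J$.

Let $\Lambda=\bigoplus\Lambda^n$ be the ring of symmetric functions in
$Y=(y_1,y_2,\ldots)$, with the notation of \cite{M} and the Hall inner
product. Square brackets denote plethystic substitution, in which all
parameters are treated as monomials. For example,
$p_j[1-t+tY]=1-t^j+t^jp_j$. Put $\op{Exp}[A]=\exp\sum_j p_j[A]/j$.

\begin{lemma}\label{lem:translate}
Let $t$ be an indeterminate or a number in $(0,1)$. If
$\varphi\in\Lambda^n$ with $n>0$, and $\varphi[Y+(1-t)y]=\varphi[Y]$ for a
single variable $y$, then $\varphi=0$.
\end{lemma}

\begin{proof}
Iterate and set $Y=0$. This gives $\varphi[(1-t)(y_1+\cdots+y_r)]=0$ for
all $r$.
\end{proof}

For a finite $k[x]$-module $M$, put
$$
\Fl_M=\sum_{0=M_0\subset M_1\subset\cdots\subset M}\
\prod_i y_i^{\dim M_i/M_{i-1}},
$$
where the chains of submodules eventually reach $M$. This is a symmetric
function. If $x$ is nilpotent on $M$, its Schur coefficients are
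nonnegative \cite[II.4, III.3, III.6]{M}. For $f\in\calP_n$, put
$R=R_f=O[x]/(f)$ and
$$
Z_f(t)=\sum_{I\subset R}t^{\len R/I}\,\Fl_{I/\pi I}\in\Lambda^n[[t]],
$$
summed over ideals of finite index. Let $d_1,\ldots,d_r$ be the residue
degrees of the fields $K_i$ in $K=F[x]/(f)=\prod K_i$. Let $\delta(f)$ be
the colength of $R$ in its normalization. Throughout, $a$ and $b$ are real
numbers with
$$
1/q<a,b<1,\qquad ab=1/q.
$$

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $v(f,g)=0$, then $Z_{fg}=Z_fZ_g$. If $f$ is irreducible modulo
$\pi$, then $Z_f=p_n/(1-t^n)$. If a translate of $f$ is Eisenstein, then
$Z_f=h_n/(1-t)$.
\item The series $Z_f(t)\prod(1-t^{d_i})$ is a polynomial, and
$$
Z_f(b)=\epsilon(f)Z_f(a),\qquad
\epsilon(f)=(b/a)^{\delta(f)}\prod_i\frac{1-a^{d_i}}{1-b^{d_i}}.
$$
\item Summing over the ideals $J\ni f$ of finite colength in $O[x]$, we have
$$
Z_f(t)[1+tY]=\sum_J t^{|J|}\Fl_{M(J)}[1+Y],\qquad
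Z_f(t)[1-t+tY]=\sum_J t^{|J|}\Fl_{M(J)}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Chinese remainder theorem and the fact that $R$
is a discrete valuation ring in the last two cases.

Part (2) is the usual functional equation \cite{Y2}, one ideal class at a
time. There are finitely many classes of $R$-lattices $L\subset K$. The
ring $R$ is Gorenstein, and $L^\vee=\Hom(L,R)$ is isomorphic to the
$O$-dual of $L$. The sum of $t^{\len R/I}$ over $I\simeq L$ is a Tate
integral of the characteristic function of $L^\vee$. Tate's functional
equation says that the sum for $L^\vee$ at $b$ is the sum for $L$ at $a$,
times a factor independent of $L$. Taking $L$ to be the normalization shows
that the factor is $\epsilon(f)$. Finally, $L/\pi L\simeq L^\vee/\pi L^\vee$.

For (3), give weight $1$ to the bottom step of a chain in $I/\pi I$, and
let $J$ be the inverse image of that step in $O[x]$. The rest of the chain
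is an arbitrary chain in $M(J)$, ending at a submodule that determines $I$.
The total power of $t$ is $|J|$. This proves the first identity. Replace
$Y$ by $Y-1$ to get the second.
\end{proof}

We note that $\delta(fg)=\delta(f)+\delta(g)+v(f,g)$ and
$\delta(f^\pi)=\delta(f)+\binom n2$.

\section{An integration formula}

\begin{thm}\label{thm:integrate}
There is a series $\Omega\in\prod_m\Lambda^m$ with constant term $1$ such
that for all $n$ and all $f\in\calP_n$,
$$
\sum_{m\ge0}\int_{\calP_m}b^{-v(f,g)}Z_g(b)\,dg
=\Omega\cdot Z_f(a)[1-a+aY].
$$
\end{thm}

Hensel factorization preserves measure, so the left side is a product over
the closed points of $\op{Spec}k[x]$. So is $Z_f$. The factor at a point of
degree $d$ is the factor at a rational point for the unramified extension
of degree $d$, with $q,a,b,y_i$ replaced by their $d$th powers. It is
therefore enough to treat the point $x=0$.

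For the rest of this section, $f$ and $g$ are distinguished, that is,
congruent to powers of $x$ modulo $\pi$. Ideals $J$ are taken in
$\calO=O[[x]]$. Write $\Phi_f=\sum_m\Phi_{f,m}$ for the left side, with $g$
restricted in this way. We must show that
\begin{equation}\label{eqn:local}
\Phi_f=\Phi_1\cdot Z_f(a)[1-a+aY].
\end{equation}

\begin{lemma}\label{lem:omega}
We have $\Phi_1=\op{Exp}[Y/(q(1-b))]$.
\end{lemma}

\begin{proof}
The sums have nonnegative terms, so we may treat $b$ as an indeterminate.
Put $d=\dim M(J)$. This is the least degree of a monic polynomial in $J$.
The distinguished polynomials of degree $m$ in $J$ have measure
$q^{-|J|-(m-d)}$ if $m\ge d$, and there are none if $m<d$. By
Lemma~\ref{lem:basic}(3),
$$
\Phi_{1,m}[1-b+bY]=\sum_{d\le m}q^{d-m}\omega_d,\qquad
\omega_d=\sum_{\dim M(J)=d}(b/q)^{|J|}\Fl_{M(J)}.
$$
The terms of degree $m$ give $\omega_m=\Phi_{1,m}[bY]$. By homogeneity,
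$$
\Phi_1[Y+(1-b)y]=\Phi_1/(1-y/q).
$$
The stated exponential satisfies the same equation. The quotient of the two
is $1$ by Lemma~\ref{lem:translate}.
\end{proof}

The next lemma is a standard kind of Hall algebra computation.

\begin{lemma}\label{lem:random}
Let $B$ be a finitely generated $k[[x]]$-module of rank one, and let $M$ be
a finite $k[[x]]$-module. Let $E$ be $B\oplus M$, with $x$ acting by
$(\xi,m)\mapsto(x\xi+\theta m,xm)$. The mean of $\Fl_{E_{tors}}[1+Y]$ over
$\theta\in\Hom_k(M,B)$ is
$$\Fl_{B_{tors}}[1+Y]\ \Fl_M[1+Y/q].$$
\end{lemma}

\begin{proof}
We count chains $U_1\subset\cdots\subset U_r$ of finite submodules of $E$.
Fix the intersections $U_i'\subset B$ and the images $U_i''\subset M$. The
chains of subspaces with these data are given by graphs of elements of
$$
\Sigma=\Hom_k(U_r'',B)\big/\{\sigma:\sigma U_i''\subset U_i'\text{ for all }i\}.
$$
The chain consists of submodules exactly when
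$x\sigma-\sigma x=-\theta$ in $\Sigma$. The image of $\theta$ in $\Sigma$
is uniformly distributed. So the mean number of solutions is the order of
the kernel of $\sigma\mapsto x\sigma-\sigma x$, divided by the order of its
cokernel. This map is $k[[x]]$-linear. On the free quotient of $\Sigma$,
its determinant is $x^{\dim U_r''}$. The ratio is thus $q^{-\dim U_r''}$.
\end{proof}

\begin{lemma}\label{lem:shifted}
We have $\Phi_f[1+bY]=\Phi_1[1+bY]\cdot Z_f(a)[1+Y/q]$.
\end{lemma}

\begin{proof}
The distinguished factor of a random element of $\calO$ has distribution
$(1-1/q)\,dg$. Hence, by Lemma~\ref{lem:basic}(3),
$$
(1-1/q)\Phi_f[1+bY]=\sum_J b^{|J|}\Fl_{M(J)}[1+Y]\int_{g\in J}b^{-\len R/gR}\,dg,
$$
where the last integral is for the Haar measure on $\calO$. Put $I=JR$ and
$J_0=(J:f)$, so that $|J|=|J_0|+\len R/I$. The image of $g\in J$ is
uniformly distributed in $I$. The term of $J$ is therefore
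\begin{equation}\label{eqn:term}
(b/q)^{|J_0|}\,q^{-\len R/I}\,\kappa(I)\,\Fl_{M(J)}[1+Y],
\end{equation}
where $\kappa(I)$ is the mean of $b^{-\len I/R\xi}$ over $\xi\in I$.

Fix $J_0$ and the class $L$ of $I$. Give $R$ volume $1$ in $K$, and put
$m(L)=\op{vol}(\op{Aut}L)^{-1}=m(L^\vee)$. A random $w\in\Hom(L,R)$ has a
given image $I\simeq L$ with probability $q^{-\len R/I}/m(L)$. Apply this to
$\xi\in L=\Hom(L^\vee,R)$, for which $\len L/R\xi=\len R/\xi L^\vee$. We get
\begin{equation}\label{eqn:kappa}
m(L)\kappa(L)=\sum_{I\simeq L^\vee}a^{\len R/I}.
\end{equation}

The $\calO$-module $L$ has the free resolution
$0\to\calO^n\to\calO^n\to L\to0$. So there is an exact sequence
$$
0\to\Hom(L,\calO/J_0)\to\Ext^1(L,J_0)\to\Ext^1(L,\calO)\to\Ext^1(L,\calO/J_0)\to0,
$$
whose end terms have the same finite order. It follows that the middle map
locally preserves the Haar probability measures. We have
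$\Ext^1(L,\calO)=\Hom(L,R)$. If $w$ is injective with image $I$, its
extension is the inverse image of $I$ in $\calO$. The classes above $w$ then
correspond bijectively to the ideals $J$ with $JR=I$ and $(J:f)=J_0$, the
extension being $J$ itself. Consequently,
$$
\sum_J q^{-\len R/I}\Fl_{M(J)}[1+Y]
$$
over the $J$ with the given $J_0$ and $L$ is $m(L)$ times the mean of
$\Fl_{(E/\pi E)_{tors}}[1+Y]$ over extensions $E$ of $L$ by $J_0$.

Such an extension splits over $O$, and a random one is given by a random
$\theta\in\Hom_O(L,J_0)$. By Lemma~\ref{lem:random}, the mean is
$\Fl_{M(J_0)}[1+Y]\Fl_{L/\pi L}[1+Y/q]$. Now sum (\ref{eqn:term}) over
$J_0$ and $L$, using (\ref{eqn:kappa}). The result is
$$
Z_f(a)[1+Y/q]\sum_{J_0}(b/q)^{|J_0|}\Fl_{M(J_0)}[1+Y].
$$
The last sum is $(1-1/q)\Phi_1[1+bY]$, by the case $f=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integrate}]
Let $\Psi$ be the right side of (\ref{eqn:local}). Since $ab=1/q$,
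Lemma~\ref{lem:shifted} says that $\Phi_f[1+Y]=\Psi[1+Y]$. We must remove
the shift.

Use the norm of the Hall inner product. By Lemma~\ref{lem:omega}, the part
of $\Phi_1$ of degree $m$ has norm $O(q^{-m})$. Multiplication by $p_j$ has
norm at most $\sqrt{m+j}$ on $\Lambda^m$. So the parts of degree $m$ of
$\Psi$ and $\Psi[1+Y]$ have norm $O(m^Cq^{-m})$ for some $C$. Each
$\Phi_{f,m}$ is Schur positive, and so is $s_\lambda[1+Y]-s_\lambda$. Thus
the Schur coefficients of $\Phi_f$ are at most those of $\Psi[1+Y]$, and
$\Phi_{f,m}$ obeys the same bound.

Fix $\varrho$ with $1<\varrho<q$. If $|p_j|\le\varrho^j$ for all $j$ and
$\varphi\in\Lambda^m$, then $|\varphi(p)|\le\varrho^m\|\varphi\|$ by
Cauchy--Schwarz. So $\Phi_f-\Psi$ converges uniformly on this infinite
polydisc. The sum is continuous for the product topology and holomorphic in
any finite set of coordinates. All its partial derivatives vanish at
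$(1,1,\ldots)$. It therefore vanishes on the dense set where almost all
$p_j$ equal $1$. Hence it is zero, and (\ref{eqn:local}) follows.
\end{proof}

\section{Scaling}

For a partition $\nu$ of $n$, put $D(\nu)=\sum\binom{\nu_i}2$ and
$n(\nu)=\sum(i-1)\nu_i$. Let $J_\nu(Y;u,t)$ be the integral form of the
Macdonald polynomial $P_\nu(Y;u,t)$. Set $u=qt$ and
$$
H_\nu=J_\nu[Y/(1-t);u,t].
$$
Define a linear operator $S$ on $\Lambda^n$ by
$$
SH_\nu=s(\nu)H_\nu,\qquad s(\nu)=u^{\binom n2-D(\nu)}\,t^{n(\nu)}.
$$

\begin{thm}\label{thm:scale}
If $f\in\calP_n$ and $n\le q$, then $Z_{f^\pi}(t)=S\,Z_f(t)$.
\end{thm}

\begin{ex}
For $n=2$ we have $H_2=s_2+us_{11}$ and $H_{11}=ts_2+s_{11}$. The theorem
gives $\big((1-t+qt^2)s_2+qt\,s_{11}\big)/(1-t)^2$ for the node
$x(x-\pi)$. For the cusp $x^2-\pi^3$, the coefficient of $s_2$ is
$(1+qt^2)/(1-t)$.
\end{ex}

\begin{proof}
Both sides are rational in $t$. We may take $t=a$ transcendental, so that
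$u=1/b$. All degrees below are at most $q$. The elements $Z_f(a)$ span
$\Lambda^n$, because products of translated Eisenstein polynomials give
multiples of all $h_\lambda$.

Let $C_m\varphi$ be the part of degree $m$ of
$\Omega\cdot\varphi[1-a+aY]$. By Lemma~\ref{lem:translate}, the maps $C_m$
with $m<n$ are jointly injective on $\Lambda^n$ when $n>0$. Let
$\calP_j^-\subset\calP_j$ consist of the polynomials whose roots all have
valuation less than $1$.

\emph{Step 1. For $h\in\calP_j^-$ there is a linear map
$T_{h,n}:\Lambda^n\to\Lambda^{n+j}$ such that
$Z_{f^\pi h}(a)=T_{h,n}Z_f(a)$ for all $f\in\calP_n$.}

We use induction on $n+j$, the case $n+j=0$ being trivial. Each
$g\in\calP_m$ is uniquely $g_0^\pi g_1$, with $g_0\in\calP_i$ and
$g_1\in\calP^-_{m-i}$ for some $i$. Put $o=\ord g_1(0)$. Then
\begin{align*}
dg&=q^{-\binom{i+1}2-io}\,dg_0\,dg_1,\\
v(f^\pi h,g)&=v(f,g_0)+ni+no+i\ord h(0)+v(h,g_1).
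\end{align*}
If the assertion is known in total degree $m$, Lemma~\ref{lem:basic}(2)
gives
\begin{equation}\label{eqn:ab}
Z_g(b)=\epsilon(g_1)(b/a)^{\binom i2+io}\,T_{g_1,i}Z_{g_0}(b).
\end{equation}
Apply Theorem~\ref{thm:integrate} to $f^\pi h$, and then to $f$ to carry
out the integral over $g_0$. We obtain
\begin{equation}\label{eqn:recursion}
C_mZ_{f^\pi h}(a)=\sum_{i\le m}\int_{\calP^-_{m-i}}
c_i(g_1)\,T_{g_1,i}\,C_iZ_f(a)\,dg_1,
\end{equation}
where $c_i(g_1)>0$ does not depend on $f$. The integrals converge
absolutely, since all monomial coefficients are nonnegative. For $m<n+j$,
this shows that $C_mZ_{f^\pi h}(a)$ is a linear function of $Z_f(a)$. Joint
injectivity completes the induction.

Formula (\ref{eqn:recursion}) now holds for all $m\le n+j$, and it extends
by linearity from $Z_f(a)$ to all of $\Lambda^n$. Formula (\ref{eqn:ab})
shows that interchanging $a$ and $b$ changes each $T_{h,n}$ by a scalar.

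\emph{Step 2. Let $\calI_r^a$ be the ideal of all $\varphi$ with
$\varphi[(1-a)(y_1+\cdots+y_r)]=0$. The maps $T_{h,n}$ preserve $\calI_r^a$
and $\calI_r^b$.}

By symmetry it is enough to treat $\calI_r^a$. The case $r=0$ is clear. A
homogeneous $\varphi$ lies in $\calI_r^a$ if and only if $\varphi[1-a+aY]$
lies in $\calI_{r-1}^a$. Since $\Omega$ is invertible, this holds if and
only if $C_m\varphi\in\calI^a_{r-1}$ for all $m\le\deg\varphi$, and it then
holds for all $m$. The assertion follows from (\ref{eqn:recursion}) by
induction on $r$.

\emph{Step 3. The operator $T=T_{1,n}$ is $S$.}

We use induction on $n$. As a polynomial in its first variable, $P_\nu$ has
degree $\nu_1$ and leading coefficient $P_\sigma$, where
$\sigma=(\nu_2,\nu_3,\ldots)$ \cite[VI.7]{M}. Hence $C_mH_\nu=0$ for
$m<n-\nu_1$, and $C_{n-\nu_1}H_\nu$ is a nonzero multiple of $H_\sigma$. It
follows that the common kernel of $C_0,\ldots,C_{m-1}$ is spanned by the
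$H_\nu$ with $\nu_1\le n-m$.

For $h=1$, the term $i=m$ of (\ref{eqn:recursion}) has the constant
$$
c_m(1)=b^{-nm}q^{-\binom{m+1}2}(b/a)^{\binom m2}=t^mu^{m(n-m)}.
$$
When $m=n-\nu_1$, we have $c_m(1)s(\sigma)=s(\nu)$. By
(\ref{eqn:recursion}) and induction, $TH_\nu-s(\nu)H_\nu$ is killed by
$C_0,\ldots,C_m$. So it is a combination of the $H_\lambda$ with
$\lambda_1<\nu_1$.

On the other hand, Macdonald duality \cite[VI.5.1]{M} shows that
$H_\nu[(1-b)Y]$ is a nonzero multiple of $P_{\nu'}(Y;t,u)$. Thus
$\calI_r^b$ is spanned by the $H_\nu$ with $\nu_1>r$. By Step 2,
$TH_\nu$ is a combination of the $H_\lambda$ with $\lambda_1\ge\nu_1$.
Therefore $TH_\nu=s(\nu)H_\nu$.
\end{proof}

We will set $t=-1$. The Schur coefficients of $H_\nu$ lie in
$\ring{Z}[u,t]$ \cite{GT}. At $u=0$ they are the Kostka--Foulkes
polynomials, which form a unitriangular matrix. At $u=0$, moreover, $H_\nu$
becomes the function $Q'_\nu$ of the basis dual to the Hall--Littlewood
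functions $P_\nu$ \cite[III.6, VI.8]{M}. So at $t=-1$, $u=-q$, the $H_\nu$
are a basis of the symmetric functions over $\ring{Z}_{(p)}$, and
\begin{equation}\label{eqn:modq}
H_\nu\equiv Q'_\nu\pmod q,\qquad Q'_\nu[1]=(-1)^{n(\nu)}.
\end{equation}
In particular, $S$ is regular at $t=-1$.

\section{Some self-dual lattices}

Assume that $p$ is odd, and let $E/F$ be the unramified quadratic
extension. Let $f=f_1\cdots f_r$ be the factorization of $f$ into
irreducibles. Assume that all the residue degrees $d_i$ are odd. We can
then define
$$
\zeta(f)=Z_f(-1)[1].
$$
For $A\subset\{1,\ldots,r\}$, put $f_A=\prod_{i\in A}f_i$, and define $R_A$
and $K_A$ accordingly. Let $\bar A$ be the complement of $A$.

Let $\lambda:K\to F$ give the coefficient of $x^{n-1}$. The lattice $R$ is
self-dual for $\lambda(\xi\xi')$. For $c\in K^\times$, let $V_c$ be
$K\otimes E$ with the Hermitian form $\lambda(c\,\xi\bar\xi')$. Let
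$N(f,c)$ be the number of self-dual $O_E$-lattices in $V_c$ that are stable
under $x$. It is finite. It depends only on $c$ modulo norms from
$K\otimes E$, that is, on the parities of the valuations $\ord_ic$ in the
fields $K_i$.

The Jacquet--Rallis fundamental lemma states that the number of these
lattices that contain $1$ is
\begin{equation}\label{eqn:JR}
\sum_{R\subset L\subset c^{-1}R}(-1)^{\len L/R},
\end{equation}
where $L$ runs over $R$-lattices in $K$. This formulation is Yun's
\cite{Y1}. For $p$-adic fields, with no condition relating $p$ to $n$, it
is proved in \cite{BP}.

\begin{prop}\label{prop:lattices}
We have
$$
N(f,c)=\sum_A(-1)^{\sum_{i\in A}\ord_ic}\,q^{v(f_A,f_{\bar A})}\,
\zeta(f_A)\,\zeta(f_{\bar A}).
$$
In particular, the sum of $N(f,c)$ over the $2^r$ classes of $c$ is
$2^r\zeta(f)$.
\end{prop}

\begin{proof}
Multiply $c$ by a norm to make every $\ord_ic$ large. Then all the lattices
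contain $1$, and $N(f,c)$ is given by (\ref{eqn:JR}). Extend
$[L]=\len L/R$ additively to all lattices. The group generated by
uniformizers $\pi_i$ of the $K_i$ acts freely on $R$-lattices, with
finitely many orbits. The orbit of $L$ contributes
$$
\sum_{j\in\ring{Z}^r}(-1)^{[L]+\sum j_i}\,
1_L(\pi^j)\,1_{L^\vee}(c\pi^{-j}).
$$
Let one coordinate $j=j_i$ vary, and call the two characteristic functions
$\alpha_j$ and $\beta_j$. There is a constant $C$, independent of $c$ and
the other coordinates, such that $\alpha_j=\alpha_\infty$ for $j\ge C$ and
$\beta_j=\beta_{-\infty}$ for $j\le\ord_ic-C$. Thus
$(\alpha_j-\alpha_\infty)(\beta_j-\beta_{-\infty})=0$. The Abel sum of
$\sum_{j\in\ring{Z}}(-1)^j$ is zero. So, using Abel sums, we may replace
$\alpha_j\beta_j$ by $\alpha_j\beta_{-\infty}+\alpha_\infty\beta_j$. Do this
in each coordinate. It shows that $N(f,c)$ is the sum over $A$ of the Abel
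sum of $(-1)^{[L]}$ over all $L$ with
$$
1_{\bar A}\in L,\qquad c_AL\subset R.
$$
Here $1_{\bar A}$ and $c_A$ are the components in $K_{\bar A}$ and $K_A$.

Put $L'=L\cap K_{\bar A}$, let $L''$ be the projection of $L$ to $K_A$, and
let $v=v(f_A,f_{\bar A})$. The number of $L$ with given $L'$ and $L''$ is
$|\Hom_{O[x]}(L'',K_{\bar A}/L')|=q^v$. Since $R\cap K_A=f_{\bar A}R_A$,
the two conditions say that $L'\supset R_{\bar A}$ and that
$I=c_Af_{\bar A}^{-1}L''$ is an ideal of $R_A$. We have
$$
[L]=\len L'/R_{\bar A}-\len R_A/I+\sum_{i\in A}d_i\ord_ic.
$$
The sum over $I$ gives $\zeta(f_A)$. By duality, the sum over $L'$ gives
$\zeta(f_{\bar A})$.
\end{proof}

\section{Some spin characters}

In this section $P_\nu$ and $Q_\nu$ are the Hall--Littlewood functions at
$t=-1$. For $\nu$ with distinct parts, $Q_\nu$ is Schur's $Q$-function.

Let $\Gamma$ be a bipartite graph with $N$ edges, no isolated vertices, and
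the same number of vertices on each side. Computing the number
$\op{per}(\Gamma)$ of its perfect matchings is $\#P$-hard \cite{V}. We turn
this into a packing problem in the manner of \cite{GJ}.

Put $W=2N(N+3)+2$, and number the vertices on each side from $1$. For each
vertex $i$ on the left, take one marked item of size $3+iW+W^3$ and
$\deg i-1$ items of size $1+iW+W^3$. For each vertex $j$ on the right, take
one marked item of size $1+jW^2+W^4$ and $\deg j-1$ items of size
$3+jW^2+W^4$. For each edge $(i,j)$, take a bin of capacity
$$4+iW+jW^2+W^3+W^4.$$
There are $2N$ items, of odd sizes $z_1,\ldots,z_{2N}$. There are $N$ bins,
of capacities $c_1\ge\cdots\ge c_N$. We have $\sum z_i=\sum c_j$.

Let $\op{pack}(\Gamma)$ be the number of maps from items to bins that fill
every bin exactly. No carries occur in base $W$. So a full bin $(i,j)$
holds one item of $i$ and one of $j$, both marked or both unmarked. Hence
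\begin{equation}\label{eqn:pack}
\op{pack}(\Gamma)=\op{per}(\Gamma)\prod_{\text{vertices }i}(\deg i-1)!.
\end{equation}

Put $M=2N+1$ and $\tau=(N,N-1,\ldots,1)$. Let $\beta$ be the partition with
the distinct parts $\beta_j=Mc_j+\tau_j$. Let $\mu$ be the partition whose
parts are the numbers $Mz_i$ together with $|\tau|$ ones. All parts of
$\mu$ are odd, and $|\mu|=|\beta|$. For $B\subset\{1,\ldots,N\}$, write
$\beta_B$ for the partition formed by the parts $\beta_j$ with $j\in B$.

\begin{lemma}\label{lem:spin}
For each $B$,
$$
\langle Q_{\beta_B}Q_{\beta_{\bar B}},p_\mu\rangle
=4^N\op{pack}(\Gamma)\,
\langle Q_{\tau_B}Q_{\tau_{\bar B}},p_1^{|\tau|}\rangle.
$$
The last factor is a positive integer, at most $2^{|\tau|}|\tau|!$.
\end{lemma}

\begin{proof}
We have $Q_\alpha=\phi_{\alpha_1}\phi_{\alpha_2}\cdots1$ for the vertex
operators $\phi_i$ of \cite{J}, and this defines $Q_\alpha$ for any sequence
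of integers. These operators satisfy the following rules:
$\phi_i\phi_j=-\phi_j\phi_i$ if $i+j\ne0$; $\phi_i1=0$ if $i<0$; and
$[p_d^\perp,\phi_i]=2\phi_{i-d}$ if $d$ is odd. Here $p_d^\perp$ is the
derivation adjoint to multiplication by $p_d$.

Apply the $2N$ derivations $p_{Mz_i}^\perp$. The result is $4^N$ times the
sum of $Q_{\alpha_B}Q_{\alpha_{\bar B}}$ over all maps from items to bins,
where $\alpha_j$ is $\beta_j$ minus $M$ times the load of bin $j$. Since
$\alpha_j\equiv\tau_j$ modulo $M$, no two entries of $\alpha$ have sum
zero. A negative entry can therefore be moved to the end, and the term
vanishes. If no entry is negative, then $\alpha_j\ge\tau_j$ for all $j$.
The sums are equal, so $\alpha=\tau$. This says that every bin is full.

The last factor is $2^{|\tau|}$ times the number of standard fillings of
the disjoint union of two shifted shapes \cite[III.8]{M}.
\end{proof}

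Put $w=4|\beta|^2$ and $\rho_j=w-\beta_j$. We regard $\rho$ and each
$\rho_B$ as partitions.

\begin{lemma}\label{lem:rectangle}
Let $\varphi$ be a symmetric function.
\begin{enumerate}
\item If $Q'_\nu$ occurs in $\varphi\,Q'_{\rho_B}$, then $\nu\supset\rho_B$.
For $\nu=(w^{|B|})$, its coefficient is $\langle Q_{\beta_B},\varphi\rangle$.
\item Suppose that $\nu\supset\rho_B$, $\tilde\nu\supset\rho_{\bar B}$,
$|\nu|+|\tilde\nu|=Nw$, and $D(\nu)+D(\tilde\nu)=D(w^N)$. Then
$\nu=(w^{|B|})$ and $\tilde\nu=(w^{|\bar B|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $Q'_\nu$ is $\langle P_{\nu/\rho_B},\varphi\rangle$,
which is zero unless $\nu\supset\rho_B$. Let $\nu$ be the rectangle. Taking
complements in it matches tableaux of shape $\nu/\rho_B$ with tableaux of
shape $\beta_B$. It carries the weight $\psi$ of each horizontal strip to
the weight $\varphi$ of the complementary strip, in the notation of
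\cite[III.5.8, III.5.8$'$]{M}. By the tableau formulas
\cite[III.5.11, III.5.11$'$]{M}, $P_{\nu/\rho_B}=Q_{\beta_B}$.

For (2), let $w+e_j$ be the lengths of the $N$ rows that contain the rows
of $\rho$. Let $m$ be the number of boxes in all other rows. Then
$\sum e_j=-m$, $\sum|e_j|\le2|\beta|$, and $m\le|\beta|$. The hypothesis
says that the sum of the squares of all the parts is $Nw^2$. That sum is at
most
$$
Nw^2-2wm+\sum e_j^2+m^2\le Nw^2-2wm+5|\beta|^2.
$$
So $m=0$. The sum is then $Nw^2+\sum e_j^2$, and all $e_j$ vanish.
\end{proof}

\section{The Main Result}

Fix an odd prime $p$ and an integer $\varepsilon$ that is not a square
modulo $p$. Fix one of four families: symplectic, odd special orthogonal,
even special orthogonal, or unitary for $\ring{Q}_p(\sqrt\varepsilon)$.

An input consists of two matrices over $\ring{Z}$, or over
$\ring{Z}[\sqrt\varepsilon]$ in the unitary case. The first is a Gram
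matrix whose determinant is a $p$-adic unit. It defines a group $G$ over
$\ring{Z}_p$ in the family, with Lie algebra $\lie{g}$. The second is an
element $X\in\lie{g}(\ring{Z}_p)$ with separable characteristic polynomial
and compact centralizer. Give $G(\ring{Z}_p)$ volume $1$, and put
$$
\op{Orb}(X)=\int_{G(\ring{Q}_p)}1_{\lie{g}(\ring{Z}_p)}(g^{-1}Xg)\,dg,
\qquad
\op{SOrb}(X)=\sum_{X'}\op{Orb}(X').
$$
The sum runs over the conjugacy classes in the stable class of $X$. The
group is transitive on self-dual lattices. So $\op{Orb}(X)$ is the number
of self-dual lattices that are stable under $X$.

\begin{thm}\label{thm:main}
For each odd prime $p$ and each of the four families, both $\op{Orb}$ and
$\op{SOrb}$ are $\#P$-hard under polynomial-time Turing reductions. In the
symplectic and orthogonal families, split groups suffice.
\end{thm}

\begin{rem}
The fundamental lemma \cite{N} equates a signed sum of integrals $\op{Orb}$
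with an integral $\op{SOrb}$ on an endoscopic group, up to a transfer
factor. The endoscopic groups of these families are products of groups of
the same kinds. The theorem thus applies to the common value of the two
sides.
\end{rem}

\begin{rem}
The integrals in the proof are given by rational functions of $q$ that
depend only on $\Gamma$ and two integers $k,l$. They take integer values at
all large odd prime powers, so they are polynomials. Thus computation is
hard even where the traces are those of a polynomial in the Lefschetz
motive. The same polynomials occur for every odd $p$, however large.
\end{rem}

\begin{rem}
It is essential that the rank varies. The argument also gives nothing for
$GL(n)$, which corresponds to $t=1$ instead of $t=-1$.
\end{rem}

\begin{proof}
Given $\Gamma$, form $\tau,\beta,\mu,\rho,w$ as in the preceding section.
Put $n=Nw$, which is even. All these numbers are bounded by a polynomial in
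$N$. Choose an odd $e>1$, also polynomially bounded, such that $q=p^e$
satisfies
\begin{equation}\label{eqn:size}
q>n^2,\qquad q>8^NN^{2N}\,2^{|\tau|}|\tau|!.
\end{equation}
We apply the earlier sections to the unramified extension $F$ of
$\ring{Q}_p$ of degree $e$, with $\pi=p$. Write $O=\ring{Z}_p[\alpha]$, where
$\alpha$ is a root of a monic integer polynomial that is irreducible modulo
$p$.

\emph{The polynomials.} Let $g$ be a product of monic polynomials over
$\ring{Z}[\alpha]$ whose degrees are the parts of $\mu$ and whose
reductions are irreducible, distinct, and different from $x$. Let
$$
h=\prod_{j=1}^N\big((x-\xi_j)^{\rho_j}-p\big),
$$
with $\xi_j\in\ring{Z}[\alpha]$ distinct modulo $p$. Since $p$ is fixed,
irreducible polynomials of a given degree can be found in deterministic
polynomial time \cite{S}. Translation makes them distinct, because $q>n^2$.
For even $k,l\ge2$, put
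$$
f=\big(g\cdot h^{\pi^l}\big)^{\pi^k}\in\calP_n.
$$
Its $r$ irreducible factors correspond to the parts of $\mu$ and $\rho$.
They all have odd residue degree.

\emph{The group elements.} Put $E=F(\sqrt\varepsilon)$ and
$\theta=\alpha\sqrt\varepsilon$. Then $\bar\theta=-\theta$. Since $e$ is
odd, $\theta$ generates the residue field of $E$ over $\ring{F}_p$. Let
$\langle\,,\rangle$ be the Hermitian form of $V_c$, and let $X$ be
multiplication by $\theta(1+x)$. It is skew-adjoint for the three forms
$$
\op{tr}_{E/\ring{Q}_p(\sqrt\varepsilon)}\langle\,,\rangle,\qquad
\op{tr}_{E/\ring{Q}_p}\langle\,,\rangle,\qquad
\op{tr}_{E/\ring{Q}_p}\theta\langle\,,\rangle.
$$
These are Hermitian, symmetric, and alternating. For the odd orthogonal
family, add a line with form $(1)$, on which $X=0$. The characteristic
polynomial of $X$ is separable. Its centralizer is the compact torus $T$ of
elements of norm one in $K\otimes E$.

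Since $x$ is topologically nilpotent, the powers $X^{q^{2j}}$ converge to
the Teichm\"uller representative of $\theta$. So $\ring{Z}_p[X]$ acts on
$V_c$ as $O_E[x]$. In the odd orthogonal case it also contains the
projection to $V_c$. The self-dual lattices stable under $X$ are therefore
exactly those counted by $N(f,c)$.

Take $c=1$, with the self-dual lattice $R\otimes O_E$. This gives an input
that can be written down in polynomial time. The even orthogonal group is
split because $n$ is even. The conjugacy classes in the stable class of $X$
are indexed by the kernel of $H^1(\ring{Q}_p,T)\to H^1(\ring{Q}_p,G)$. The
first group is $K^\times$ modulo norms, and the class of $c$ twists $V_1$
into $V_c$. A class outside the kernel gives a space with no self-dual
lattice. By Proposition~\ref{prop:lattices},
\begin{equation}\label{eqn:orb}
\op{SOrb}(X)=2^r\zeta(f),\qquad
\op{Orb}(X)=\sum_Aq^{v(f_A,f_{\bar A})}\zeta(f_A)\zeta(f_{\bar A}).
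\end{equation}

\emph{Interpolation.} Set $t=-1$, and define $\nabla_k$ by
$\nabla_kH_\nu=q^{-kD(\nu)}H_\nu$. For even $k$ we have
$S^k=q^{k\binom m2}\nabla_k$ on $\Lambda^m$. A subset $A$ of the factors of
$f$ consists of a collection $\mu_A$ of parts of $\mu$ and a subset
$B\subset\{1,\ldots,N\}$. Put
$$
\Theta_A=\big(\nabla_k(p_{\mu_A}\nabla_lh_{\rho_B})\big)[1].
$$
Lemma~\ref{lem:basic}(1) and Theorem~\ref{thm:scale} give
$$
2^{|A|}\zeta(f_A)=q^{k\binom{\deg f_A}2+l\binom{|\rho_B|}2}\,\Theta_A.
$$
We also have
$v(f_A,f_{\bar A})=k\deg f_A\deg f_{\bar A}+l|\rho_B||\rho_{\bar B}|$. With
$m=k\binom n2+l\binom{|\rho|}2$, formula (\ref{eqn:orb}) becomes
\begin{equation}\label{eqn:theta}
q^{-m}\op{SOrb}(X)=\Theta_{\{1,\ldots,r\}},\qquad
2^rq^{-m}\op{Orb}(X)=\sum_A\Theta_A\Theta_{\bar A}.
\end{equation}
Each right side is a polynomial in $q^{-k}$ and $q^{-l}$, of degree at most
$\binom n2$ in each. Its coefficients lie in $\ring{Z}_{(p)}$ and do not
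depend on $k$ or $l$. Call the oracle for all even $k$ and $l$ from $2$ to
$2\binom n2+2$, and interpolate. This finds the coefficients exactly, in
polynomial time.

\emph{The coefficient.} We compute the coefficient of
$q^{-kD(w^N)-lD(\rho)}$ in $\Theta_A\Theta_{\bar A}$ modulo $q$. By
(\ref{eqn:modq}), we may replace each $H_\nu$ by $Q'_\nu$.

The function $h_{\rho_B}$ is $Q'_{\rho_B}$ plus a combination of the
$Q'_\sigma$ with $\sigma>\rho_B$ in the dominance order. For these
$D(\sigma)>D(\rho_B)$. Since $D(\rho_B)+D(\rho_{\bar B})=D(\rho)$, the
exponent of $q^{-l}$ selects $Q'_{\rho_B}$ and $Q'_{\rho_{\bar B}}$. By
Lemma~\ref{lem:rectangle}, the exponent of $q^{-k}$ then selects the two
rectangles of width $w$. Their values at $1$ are $1$, because $w$ is even.
So the coefficient is congruent to
$$
\langle Q_{\beta_B},p_{\mu_A}\rangle\,
\langle Q_{\beta_{\bar B}},p_{\mu_{\bar A}}\rangle.
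$$
The sum of these over all $A$ with a given $B$ is
$\langle Q_{\beta_B}Q_{\beta_{\bar B}},p_\mu\rangle$. By
Lemma~\ref{lem:spin}, the coefficients of the two polynomials in
(\ref{eqn:theta}) are congruent modulo $q$ to
$$
4^N\op{pack}(\Gamma)\,\langle Q_\tau,p_1^{|\tau|}\rangle
\quad\text{and}\quad
4^N\op{pack}(\Gamma)\sum_B\langle Q_{\tau_B}Q_{\tau_{\bar B}},p_1^{|\tau|}\rangle.
$$
These are nonnegative integers less than $q$, by (\ref{eqn:size}). So the
congruences determine them.

In each case we have found $\op{pack}(\Gamma)$ times a positive constant
that depends only on $N$. To find the constant, run the same procedure on
the graph with $N$ disjoint edges, for which $\op{pack}=1$. Formula
(\ref{eqn:pack}) now gives $\op{per}(\Gamma)$.
\end{proof}

\section{Related Calculations}

The lower bound for $\op{Orb}$ is sharp.

\begin{thm}
For each odd $p$ and each of the four families, $\op{Orb}$ is
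$\#P$-complete.
\end{thm}

\begin{proof}
It remains to bound the lattices that are counted. Let $d$ be the
discriminant of the characteristic polynomial of $X$. Let $\tilde R$ be the
maximal order in the algebra generated by $X$. If $L$ is self-dual and
stable under $X$, then $\tilde L=\tilde RL$ satisfies
$d\tilde L\subset L\subset\tilde L$. Hence
$d^2\tilde L\subset\tilde L^\vee\subset\tilde L$, where $\tilde L^\vee$ is
the dual for the form.

The centralizer is compact, so the adjoint involution preserves each field
factor of the algebra. In each factor, the last inclusions determine the
fractional ideal $\tilde L$ to within a factor of $d$. Comparing with the
standard lattice $L_0$, we get $d^2L_0\subset L\subset d^{-2}L_0$. The
Hermite normal form of $L$ is then a unique witness of polynomial size. It
can be checked in polynomial time.
\end{proof}

\begin{cor}
Theorem~\ref{thm:main} also holds for orbital integrals on the group, with
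the characteristic function of $G(\ring{Z}_p)$ as test function.
\end{cor}

\begin{proof}
For the elements $X$ above, $1-X$ is a unit in $\ring{Z}_p[X]$. The Cayley
transform $(1+X)(1-X)^{-1}$ lies in $G(\ring{Z}_p)$ and generates the same
ring as $X$. It has the same centralizer and preserves the same lattices.
\end{proof}

\begin{cor}
Fix an odd prime $p$. It is $\#P$-hard to compute the number of ideals of
index $p^j$ in $\ring{Z}[x]/(P)$, given a monic separable $P$ and an integer
$j$ in unary.
\end{cor}

\begin{proof}
Take $f$ as in the proof of Theorem~\ref{thm:main}. Let $P$ be the
characteristic polynomial of $\alpha+x$ on $R_f$ over $\ring{Z}_p$. The
argument with Teichm\"uller representatives shows that
$\ring{Z}_p[x]/(P)\simeq R_f$. So the oracle gives the coefficients of
$Z_f(t)[1]$. By Lemma~\ref{lem:basic}(2), $Z_f(t)[1]\prod(1-t^{d_i})$ is a
polynomial of degree at most $2\delta(f)\le\ord\op{disc}f$. Polynomially
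many coefficients therefore determine $\zeta(f)$, and with it
$\op{SOrb}(X)$.
\end{proof}

\end{document}
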